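\documentclass[11pt]{article}
\usepackage[margin=1.2in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate,hyperref}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\newtheorem{rem}[thm]{Remark}
\newtheorem{conjecture}[thm]{Conjecture}
\numberwithin{equation}{section}
\newcommand{\C}{\mathbb C}
\newcommand{\A}{\mathcal A}
\newcommand{\sQ}{\mathsf Q}
\newcommand{\sS}{\mathsf S}
\newcommand{\sL}{\mathsf L}
\newcommand{\sR}{\mathsf R}
\newcommand{\sY}{\mathsf Y}
\newcommand{\up}{{\uparrow}}
\newcommand{\dn}{{\downarrow}}
\newcommand{\ket}[1]{|#1\rangle}
\newcommand{\bra}[1]{\langle#1|}
\newcommand{\ip}[2]{\langle#1|#2\rangle}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Res}{Res}

\title{\bf Overlap Conjecture and Gaudin Norm Formula for the Centrally Extended $\mathfrak{su}(2|2)$ Spin Chain}
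\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove the factorized overlap formula conjectured for integrable boundary states of the inhomogeneous centrally extended $\mathfrak{su}(2|2)$ spin chain, which governs the matrix part of the asymptotic AdS/CFT Bethe ansatz. The normalized squared overlap with a paired Bethe vector is a product of explicit one-root factors and a ratio of two Gaudin determinants. This holds for every coupling and length, and for arbitrary momenta and boundary parameters.

We also prove the Gaudin formula for the norms of the Bethe vectors involved.
\end{abstract}
\setcounter{tocdepth}{2}\tableofcontents

\section{Introduction}
A Bethe vector is a sum of factorially many terms, but some of its inner products collapse to a single determinant. There are two basic instances: (1) its norm is the Jacobian of the Bethe equations \cite{Kor}; (2) its overlap with an integrable boundary state \cite{GZ,PPV} is one of the two factors into which this Jacobian splits when the roots come in opposite pairs \cite{BDWC}. Formulas of the second kind are the input for exactly solvable quenches, and they compute one-point functions in defect gauge theories \cite{dLKZ}. They have been proved for chains of rank one \cite{BDWC,JP,GP} and for rational chains of higher rank \cite{Gom}; see also \cite{Gom2}.

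The chain that appears in AdS/CFT at finite coupling belongs to neither class. It is built from Beisert's $S$-matrix \cite{Bei1,Bei2}, which is not of difference form. Overlap formulas in this setting were proposed by Jiang, Komatsu and Vescovi \cite{JKV}, by Komatsu and Wang \cite{KW}, and by Gombor and Bajnok \cite{GB1,GB2}. The method of \cite{GB1,GB2} assumes the factorized form and then determines the factors; its conjectural status is discussed in \cite[Sec.~IV\,B]{RBC}. The evidence consists of numerical tests and of checks at weak coupling \cite{KMZ}. Gombor and Pozsgay \cite{GP} raised the problem of extending rigorous methods to this case. The norm is a separate difficulty, whose analogue for the Hubbard model was conjectured by G\"ohmann and Korepin \cite{GK}. We know of no earlier proof of either formula for the $\mathfrak{su}(2|2)$ chain.

\subsection{Introduction to the Overlap Conjecture}
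Fix $g>0$ and put $v(y)=g(y+1/y)$. A \emph{site} is a triple $x=(x^+,x^-,U)$ with
\begin{equation}\label{eq:site}
x^-=\overline{x^+},\qquad |x^+|>1,\qquad v(x^+)-v(x^-)=i,\qquad U^2=x^+/x^-.
\end{equation}
It carries a four-dimensional unitary representation $V_x$ of centrally extended $\mathfrak{su}(2|2)$. For a chain of sites $x_1,\dots,x_L$ we write
\[
a_x(y)=U\,\frac{y-x^-}{y-x^+},\qquad a(y)=\prod_{j=1}^La_{x_j}(y).
\]
Bethe vectors $\ket z$ depend on roots $z=(y_1,\dots,y_N;w_1,\dots,w_M)$; see Definition \ref{dfn:bethe}. With $v_j=v(y_j)$, the Bethe equations say that the following functions all equal $1$:
\begin{align}
e^{i\varphi_j}&=a(y_j)\prod_{l=1}^M\frac{v_j-w_l-i/2}{v_j-w_l+i/2},&&1\le j\le N,\label{eq:BAy}\\
e^{i\varphi_{N+l}}&=\prod_{j=1}^N\frac{w_l-v_j-i/2}{w_l-v_j+i/2}\prod_{l'\ne l}\frac{w_l-w_{l'}+i}{w_l-w_{l'}-i},&&1\le l\le M.\label{eq:BAw}
\end{align}
We call $z$ \emph{admissible} if the $y_j$ are distinct and differ from $0$ and from all $x^\pm_{j'}$, if $w_l-w_{l'}\notin\{0,\pm i\}$ for $l\ne l'$, and if $w_l-v_j\neq\pm i/2$. The \emph{Gaudin matrix} is $G=(\partial\varphi_b/\partial z_c)$, and $G_w$ is its lower right $M\times M$ block. We write $\bra z$ for the Hermitian adjoint of $\ket{\bar z}$.

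The site of opposite momentum is $x^*=(-x^-,-x^+,U^{-1})$. A \emph{paired chain} has sites $x_1,x_1^*,\dots,x_\ell,x_\ell^*$. It carries the boundary states
\[
\bra B=(K_{x_1}\otimes\dots\otimes K_{x_\ell})\,e^{\lambda\sR^+}
\]
of Definition \ref{dfn:K}, which depend on three complex parameters $s,k,\lambda$.

Let $N=2M$. We call $z$ \emph{paired} if both sets of roots are stable under negation. We then put $M'=\lfloor M/2\rfloor$ and write
\[
y=(y_1^+,-y_1^+,\dots,y_M^+,-y_M^+),\qquad w=(w_1^+,-w_1^+,\dots,w_{M'}^+,-w_{M'}^+),
\]
with one more root $w=0$ if $M$ is odd. On a paired chain $a(-y)=1/a(y)$, so $G$ commutes with the permutation matrix that exchanges opposite roots. Let $G^\pm$ be the restrictions of $G$ to the $\pm1$ eigenspaces of this matrix, and define $G_w^\pm$ in the same way. Then $\det G=\det G^+\det G^-$.

\begin{conjecture}[\cite{GB1,GB2}; see also \cite{JKV,KW}]\label{conj}
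There are functions $h_1,h_2$, depending only on $g$ and the boundary parameters, such that paired solutions of the Bethe equations satisfy
\[
\frac{\ip Bz^2}{\ip zz}=\ip B0^2\prod_{j=1}^{M}h_1(y_j^+)\prod_{l=1}^{M'}h_2(w_l^+)\,\frac{\det G^+}{\det G^-}.
\]
\end{conjecture}

\subsection{Main Theorems}
\begin{thm}\label{thm:1}
Conjecture \ref{conj} holds for all admissible solutions. More precisely, let $z$ be an admissible solution of the Bethe equations on a paired chain of length $2\ell$.
\begin{enumerate}[(a)]
\item If $z$ is paired, $N=2M\le2\ell$ and $\ip zz\ne0$, then
\begin{equation}\label{eq:main}
\frac{\ip Bz^2}{\ip zz}=k^{2(\ell-M)}\prod_{j=1}^{M}g^2\Big(y_j^+-\frac{s^2}{y_j^+}\Big)^2\;\prod_{l=1}^{M'}\frac1{(w_l^+)^2\big((w_l^+)^2+\frac14\big)}\;\frac{\det G^+}{\det G^-}.
\end{equation}
\item If $N\ne2M$ or $M>\ell$, then $\ip Bz=0$. The same holds if $z$ is not paired and $\det G_w\ne0$.
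\end{enumerate}
\end{thm}

The overlap itself, with its sign and without the assumption $\ip zz\neq0$, is given in Proposition \ref{prop:overlap}. The denominator is computed by our second theorem.

\begin{thm}\label{thm:2}
On any chain, every admissible solution with $N=2M$ satisfies
\begin{equation}\label{eq:norm}
\ip zz=g^N\prod_{j,l}\Big((w_l-v_j)^2+\frac14\Big)\prod_{l<l'}\Big(1+\frac1{(w_l-w_{l'})^2}\Big)\det G.
\end{equation}
\end{thm}

If both sets of roots are stable under complex conjugation, then $\ket{\bar z}=\pm\ket z$. In that case the absolute value of \eqref{eq:main} is $|\ip Bz|^2/\|\ket z\|^2$.

These theorems concern the spin chain at fixed momenta. We use the grading in which the reference vector belongs to the $\mathfrak{su}(2)$ doublet broken by the boundary. We do not treat singular solutions, for which $G$ is undefined. Nor do we address the scalar factors and the physical arguments that relate these overlaps to gauge theory correlators.

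\subsection{Ideas for proofs}
The overlap and the norm are both coefficients of an ordered product in a shuffle algebra. There is one factor for each pair of sites in the first case, and one for each site in the second. Supersymmetry shows that the factors commute up to a twist. A single element $E$ therefore trivializes all of them, and the product telescopes. We never compute $E$. The fact that it does not depend on the site is enough to locate its poles and to find their residues.

We then freeze the roots $w$ on the solution set of \eqref{eq:BAw} and study only the poles in $y$. An induction in the style of Korepin \cite{Kor} produces a Schur complement of the Gaudin matrix, multiplied by the corresponding quantity for an XXX chain with inhomogeneities $v_j$. The same argument evaluates that building block. Korepin's induction was first adapted to overlaps by Jiang and Pozsgay \cite{JP}, and the reduction by nesting was proposed heuristically in \cite{GB1}.

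\subsection{Outline}
Section \ref{sec:chain} defines the Bethe vectors and boundary states and proves their exchange properties. Section \ref{sec:det} contains a general determinant theorem for commuting families. Section \ref{sec:proof} applies it four times to prove Theorems \ref{thm:1} and \ref{thm:2}. The computations on one and two sites are collected in Appendix \ref{sec:app}.

\section{Introduction to the $\mathfrak{su}(2|2)$ Chain and Its Boundary States}\label{sec:chain}
\subsection{The chain}
We realize $V_x$ as the Fock space of two fermions $c_\up,c_\dn$, with orthonormal basis $\ket0$, $\ket\up$, $\ket\dn$ and $\ket2=c_\up^\dagger c_\dn^\dagger\ket0$. Put $n_\sigma=c_\sigma^\dagger c_\sigma$ and $\mu=(1-|x^+|^{-2})^{-1/2}>1$. By \eqref{eq:site}, $g(x^+-x^-)=i\mu^2$. The supercharges are
\[
\sQ_\sigma=\mu\,c_\sigma^\dagger\Big(1-n_{-\sigma}+\frac{n_{-\sigma}}{x^-}\Big),\qquad
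\sS_\sigma=\mu\,c_\sigma^\dagger\Big(\frac{1-n_{-\sigma}}{x^+}+n_{-\sigma}\Big)
\]
and their adjoints. The two copies of $\mathfrak{su}(2)$ have raising operators $\sL^+=c_\up^\dagger c_\dn$ (spin) and $\sR^+=c_\dn c_\up$.

On a chain, fermions at different sites anticommute, and $\sL^+,\sR^+$ are summed over the sites. The contribution of site $j$ is multiplied by $U_1\cdots U_{j-1}$ in $\sQ_\sigma$, and by the inverse of this number in $\sS_\sigma$. With $\mathbf U=U_1\cdots U_L$ we have
\begin{equation}\label{eq:alg}
\{\sQ_\sigma,\sQ_\sigma^\dagger\}=\sum_j(\mu_j^2-n_{j,-\sigma})>0,\quad
\{\sQ_\sigma,\sS_\sigma^\dagger\}=-ig(\mathbf U^2-1),\quad
\{\sQ_\up^\dagger,\sS_\dn^\dagger\}=-\sR^+.
\end{equation}
This is the fundamental representation of \cite{Bei1}, in the unitary frame of \cite{AFZ}. The operators $\sQ_\up^\dagger,\sS_\up^\dagger,\sL^+$ generate all raising operators, and the vacuum $\ket0$ is a highest weight vector. We need one result from the literature.

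\begin{thm}[\cite{Bei1,Bei2}]\label{thm:beisert}
For generic sites $x,x'$, the representation $V_x\otimes V_{x'}$ is irreducible and isomorphic to $V_{x'}\otimes V_x$.
\end{thm}

The isomorphism $\check R$ that fixes the vacuum is the $S$-matrix. It is unitary by Schur's lemma.

\subsection{Bethe vectors}
\begin{dfn}\label{dfn:algebra}
Let $\Lambda$ be a finite set, and let $\zeta_{bc}$ be nonzero meromorphic functions of $z\in\C^\Lambda$, given for $b\ne c$ in $\Lambda$. The associative algebra $\A$ has a basis $\theta_I$, $I\subset\Lambda$, over the meromorphic functions, with product
\[
\theta_I\theta_J=\Big(\prod_{b\in I,\,c\in J}\zeta_{bc}\Big)\theta_{I\cup J}\quad\text{if }I\cap J=\emptyset,\qquad \theta_I\theta_J=0\quad\text{otherwise}.
\]
A tuple $t=(t_b)_{b\in\Lambda}$ of nonzero functions acts by the automorphism $t(\theta_I)=t_I\theta_I$, where $t_I=\prod_{b\in I}t_b$. We write $\tr X$ for the coefficient of $\theta_\Lambda$ in $X$.
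\end{dfn}

This is a shuffle algebra in the sense of \cite{FO}, written for a fixed set of variables. Put $\tau_c=\prod_{b\ne c}\zeta_{bc}/\zeta_{cb}$. Comparing $\theta_I\theta_J$ with $\theta_J\theta_I$ for $I\sqcup J=\Lambda$ gives
\begin{equation}\label{eq:cyc}
\tr(XY)=\tr\big(\tau(Y)X\big).
\end{equation}

For the chain, $\Lambda$ indexes the roots. We take $\zeta(y_j,y_{j'})=\operatorname{sgn}(j'-j)$ and
\begin{equation}\label{eq:zeta}
\zeta(y,w)=w-v(y)-\tfrac i2,\qquad\zeta(w,y)=w-v(y)+\tfrac i2,\qquad\zeta(w,w')=\frac{w-w'-i}{w-w'}.
\end{equation}
A function of $y$, such as $a$, acts on $\A$ with $t_{y_j}=a(y_j)$ and $t_{w_l}=1$. In this notation
\begin{equation}\label{eq:tau}
e^{i\varphi_j}=(-1)^{N-1}a(y_j)\,\tau_{y_j},\qquad e^{i\varphi_{N+l}}=\tau_{w_l}.
\end{equation}
We write $[F]_{m,n}=\sum_IF(z_I)\theta_I$, where $I$ runs over the sets of $m$ roots $y$ and $n$ roots $w$, listed in increasing order of their indices. The parity of $\theta_I$ is the number of roots $y$ in $I$, and odd elements anticommute with the fermions.

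\begin{dfn}\label{dfn:bethe}
For a site $x$ put
\[
f(y)=\frac\mu{y-x^+},\qquad\chi(y)=g\Big(\frac y{x^-}+\frac{x^+}y\Big),\qquad h(y_1,y_2)=f(y_1)f(y_2)\big(\chi(y_1)-\chi(y_2)\big),
\]
and $\mathcal B=1+[f]_{1,0}\,c_\up^\dagger+[f]_{1,1}\,c_\dn^\dagger+[h]_{2,1}\,c_\up^\dagger c_\dn^\dagger$. For a chain put $a_j=a_{x_j}$ and
\[
\Phi=\mathcal B_1\cdot a_1(\mathcal B_2)\cdots(a_1\cdots a_{L-1})(\mathcal B_L)\,\ket0.
\]
The \emph{Bethe vector} is $\ket z=\tr\Phi$.
\end{dfn}

Expanding the product gives the nested coordinate wave function of \cite{Bei1}, up to normalization and frame. It is antisymmetric in the $y_j$ and symmetric in the $w_l$.

\begin{lem}\label{lem:raise}
Let $e_Q=-ig[1]_{1,0}$, $e_S=-ig[1/y]_{1,0}$ and $e_L=-i[1]_{0,1}$. Then
\[
\sQ_\up^\dagger\Phi=e_Q\Phi-\mathbf U^{-1}\Phi\,a(e_Q),\qquad
\sS_\up^\dagger\Phi=e_S\Phi-\mathbf U\,\Phi\,a(e_S),\qquad
\sL^+\Phi=e_L\Phi-\Phi e_L.
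\]
In particular, if $\mathbf U=1$ and $z$ is an admissible solution, then $\sR^+\ket z=0$.
\end{lem}
\begin{proof}
The case of one site is checked in Appendix \ref{sec:app1}. On a chain the contributions of the sites telescope. If $\mathbf U=1$, then by \eqref{eq:cyc} and \eqref{eq:tau} each term of the trace of a right hand side contains a factor $1-e^{i\varphi_b}$. Here the sign $(-1)^{N-1}$ is cancelled when $e_Q$ or $e_S$ passes the fermions. So $\ket z$ is killed by all raising operators.
\end{proof}

\begin{lem}\label{lem:cov}
For generic sites, the $S$-matrix acting on two adjacent sites sends $\Phi$ to the element $\Phi$ of the chain in which these sites are exchanged.
\end{lem}
\begin{proof}
It suffices to take $L=2$. The formulas of Lemma \ref{lem:raise} involve only $a$ and $\mathbf U$, which do not depend on the order of the sites. They therefore hold for $\check R\Phi_{x,x'}-\Phi_{x',x}$. Suppose this difference is nonzero, and choose a nonzero coefficient of some $\theta_I$ with $I$ minimal. That coefficient is killed by all raising operators, so by Theorem \ref{thm:beisert} it is a multiple of the vacuum. But the vacuum occurs only for $I=\emptyset$, where the difference is zero.
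\end{proof}

\begin{rem}
For a solution $z$, formula \eqref{eq:cyc} shows that moving the first site to the end of the chain multiplies $\ket z$ by $\prod_ja_1(y_j)^{-1}$. Together with Lemma \ref{lem:cov}, this says that $\ket z$ is an eigenvector of the operators that scatter one site through all the others.
\end{rem}

\subsection{Boundary states}
On two sites we order the creation operators by site. For example, $\ket{\up\dn}=c_{1\up}^\dagger c_{2\dn}^\dagger\ket0$.

\begin{dfn}\label{dfn:K}
For $s,k\in\C$, the covector $K_x$ on $V_x\otimes V_{x^*}$ is
\begin{gather*}
K_x=k\bra{00}+A_+\bra{20}+A_-\bra{02}+A_0\big(\bra{\up\dn}-\bra{\dn\up}\big),\\
A_\pm=\frac{(1\pm sx^+)(s\pm x^-)}{1+x^+x^-},\qquad A_0=U\,\frac{(x^-)^2-s^2}{1+x^+x^-}.
\end{gather*}
On a paired chain we put $\bra B=(K_{x_1}\otimes\dots\otimes K_{x_\ell})e^{\lambda\sR^+}$, where $\lambda\in\C$.
\end{dfn}

The covectors $K_xe^{\lambda\sR^+}$ are the $\mathfrak{osp}(2|2)$-invariant $K$-matrices of \cite{GB1}, written in our conventions. The parameters $k$ and $\lambda$ describe the orientation of the boundary in the broken $\mathfrak{su}(2)$. We prove directly all the properties that we use.

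\begin{lem}\label{lem:K}
The covector $K_x$ is a spin singlet. With $\sY=\sQ_\dn^\dagger+s\sS_\dn^\dagger$, it satisfies
\begin{equation}\label{eq:inv}
K_x(\sS_\up-s\sQ_\up)=0,\qquad K_x(k\sQ_\up-\sY)=0.
\end{equation}
Put $b_x=a_xa_{x^*}$. Then $K_x\Phi_{x,x^*}=k+[\kappa_x]_{2,1}$, where
\begin{equation}\label{eq:kappa}
\kappa_x(y_1,y_2)=-ig^2\big(b_x(y_1)b_x(y_2)-1\big)\frac{(y_1-y_2)(y_1+s)(y_2+s)}{y_1y_2(y_1+y_2)}.
\end{equation}
\end{lem}

The proof is given in Appendix \ref{sec:app2}. The next statement is the reflection equation.

\begin{prop}\label{prop:refl}
Let $k=1$ and $\omega_x=1+[\kappa_x]_{2,1}$. Then $\omega_x\,b_x(\omega_{x'})=\omega_{x'}\,b_{x'}(\omega_x)$.
\end{prop}
\begin{proof}
By continuity we may take $x,x'$ generic. Let $\mathbb S$ be the product of four $S$-matrices that exchanges the two pairs of sites, and put
\[
\Delta=K_x\otimes K_{x'}-(K_{x'}\otimes K_x)\,\mathbb S.
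\]
By Lemma \ref{lem:cov}, the two sides of the claim differ by $\Delta\Phi$. The covector $\Delta$ is a spin singlet. It has components $\Delta_2$ and $\Delta_4$, with two and four fermions.

We first show that $\Delta_2=0$. By \eqref{eq:kappa}, the function $\kappa_x+b_x(y_1)b_x(y_2)\kappa_{x'}$ depends only on $b_xb_{x'}$. Hence $\Delta_2\Phi=0$, and it suffices to show that the singlet components of $\Phi$ with two fermions are linearly independent. Number the sites from $1$ to $4$ and put $F_j=a_1\cdots a_{j-1}f_j$. These components are
\[
F_j(y_1)F_n(y_2)(v_1-v_2+i)-(y_1\leftrightarrow y_2)\quad(j<n),\qquad F_n(y_1)F_n(y_2)\big(\chi_n(y_1)-\chi_n(y_2)\big).
\]
In a linear relation, choose the largest $n$ that occurs and take the residue at $y_2=x_n^+$. Up to nonzero constants and the common factor $(y_1-x_n^-)/y_1$, we obtain a relation among the functions $F_j(y_1)(y_1-1/x_n^-)$, $j<n$, and $(a_1\cdots a_{n-1})(y_1)$. Only the last one is nonzero at $y_1=1/x_n^-$. The $F_j$ are independent, since each has a pole that the earlier ones lack. So the relation is trivial, and $\Delta_2=0$.

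Each pair of sites has $\mathbf U=1$, so \eqref{eq:inv} gives $\Delta(\sQ_\up-\sY)=0$. Since $\Delta=\Delta_4$ has a fixed fermion number, $\Delta\sQ_\up$ and $\Delta\sY$ vanish separately. Spin invariance gives $\Delta\sQ_\dn=0$. Thus $\Delta\{\sQ_\dn,\sY\}=0$. This anticommutator is positive definite by \eqref{eq:alg}, so $\Delta=0$.
\end{proof}

\section{Commuting Families and a Determinant Theorem}\label{sec:det}
In this section $\A$ is any algebra as in Definition \ref{dfn:algebra}. We work on a polydisc $\mathcal U\subset\C^\Lambda$ on which all $\zeta_{bc}$ are holomorphic and nowhere zero.

\subsection{Commuting families}
Split $\Lambda$ into \emph{active} and \emph{frozen} indices. All tuples that act on $\A$, other than $\tau$, will have entry $1$ at the frozen indices. For a set $I$ of active indices, $X_I$ denotes the sum of those terms of $X\in\A$ whose set of active indices is $I$.

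Fix disjoint nonempty sets $B_1,\dots,B_r$ of active indices, called \emph{blocks}. Fix also independent linear functions $\epsilon_1,\dots,\epsilon_r$ that vanish at the center of $\mathcal U$. Put $H_j=\{\epsilon_j=0\}$ and $\Res_jX=(\epsilon_jX)|_{H_j}$.

\begin{dfn}\label{dfn:family}
A \emph{commuting family} consists of holomorphic elements $\omega_\xi\in\A$ with $(\omega_\xi)_\emptyset=1$, and tuples $t_\xi$ of nowhere vanishing holomorphic functions, with the following properties.
\begin{enumerate}[(H1)]
\item $\omega_\xi\,t_\xi(\omega_{\xi'})=\omega_{\xi'}\,t_{\xi'}(\omega_\xi)$ for all $\xi,\xi'$.
\item The function $t_{\xi,B_j}-1$ vanishes on $H_j$ for all $\xi$, and this zero is simple for some $\xi$.
\item Let $I$ be a nonempty set of active indices. None of the functions $t_{\xi,I}-1$ is identically zero. Their common zero set contains no irreducible hypersurface, except for $H_j$ when $I=B_j$.
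\end{enumerate}
\end{dfn}

\begin{lem}\label{lem:E}
There is a unique $E\in\A$ with $E_\emptyset=1$ and $\omega_\xi\,t_\xi(E)=E$ for all $\xi$. The component $E_I$ has at most simple poles, and these lie on the $H_j$ with $B_j\subset I$. The elements
\begin{equation}\label{eq:d}
d_j=-\Res_jE_{B_j}=\frac{\big((\omega_\xi-1)\,t_\xi(E)\big)_{B_j}}{\partial t_{\xi,B_j}/\partial\epsilon_j}\bigg|_{H_j}
\end{equation}
satisfy
\begin{equation}\label{eq:res}
\Res_jE=-E\,d_j,\qquad\Res_jE^{-1}=d_jE^{-1},\qquad d_jd_n=d_nd_j\ \text{ on }H_j\cap H_n.
\end{equation}
\end{lem}

In \eqref{eq:d}, $\xi$ is any parameter for which the zero in (H2) is simple. Only the components $E_I$ with $I\cap B_j=\emptyset$ contribute to a product with $d_j$, so the products in \eqref{eq:res} are defined on $H_j$.

\begin{proof}
For one value of $\xi$, the equation is the recursion
\begin{equation}\label{eq:rec}
(1-t_{\xi,I})E_I=\big((\omega_\xi-1)\,t_\xi(E)\big)_I.
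\end{equation}
Its right hand side involves only the $E_J$ with $J\subsetneq I$, so by (H3) it has a unique solution with $E_\emptyset=1$. By (H1), $\omega_{\xi'}t_{\xi'}(E)$ is another such solution, and hence equals $E$. Thus \eqref{eq:rec} holds for all $\xi$.

Let $H$ be an irreducible hypersurface. Unless $(I,H)=(B_j,H_j)$, we can choose $\xi$ with $t_{\xi,I}\not\equiv1$ on $H$. Then the pole of $E_I$ along $H$ is no worse than those of the $E_J$ with $J\subsetneq I$. In the exceptional case, (H2) gives at most a simple pole, with residue as in \eqref{eq:d}. This proves the statement on poles.

On $H_j$ we have $t_\xi(d_j)=d_j$. Hence $X=\Res_jE+Ed_j$ satisfies $\omega_\xi t_\xi(X)=X$ there. Moreover $X_I=0$ unless $I\supsetneq B_j$. The recursion and (H3) now give $X=0$.

In each term of $E^{-1}=\sum_n(1-E)^n$, at most one factor contains $B_j$. So $E^{-1}$ has at most simple poles, and $\Res_jE^{-1}=-E^{-1}(\Res_jE)E^{-1}=d_jE^{-1}$. Finally, $\epsilon_j\epsilon_nE_{B_j\cup B_n}$ is holomorphic. Restricting it to $H_j\cap H_n$ in the two possible orders gives $d_nd_j$ and $d_jd_n$.
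\end{proof}

For parameters $\xi_1,\dots,\xi_n$ we put
\begin{equation}\label{eq:Omega}
\Omega=\omega_{\xi_1}\cdot t_{\xi_1}(\omega_{\xi_2})\cdots(t_{\xi_1}\cdots t_{\xi_{n-1}})(\omega_{\xi_n}),\qquad t=t_{\xi_1}\cdots t_{\xi_n}.
\end{equation}
Lemma \ref{lem:E} gives $\Omega\,t(E)=E$, that is,
\begin{equation}\label{eq:tel}
\Omega=E\,t(E^{-1}).
\end{equation}

\subsection{The determinant theorem}
We replace the active entries of $t$ by independent variables $\alpha_b\in\C^\times$ and put
\[
F(z,\alpha)=\tr\big(E\,\alpha(E^{-1})\big),\qquad\eta_j=\alpha_{B_j}-1.
\]
Let $Z$ be the set of points $(z,\alpha)$ at which all $\epsilon_j$ and all $\eta_j$ vanish.

\begin{thm}\label{thm:det}
There is a polynomial $P(z,\alpha;m)$ in $m_1,\dots,m_r$, whose coefficients are continuous functions on $Z$, with the following properties.
\begin{enumerate}[(a)]
\item $F$ tends to $P(z,\alpha;m)$ when its argument tends to $(z,\alpha)\in Z$ with $\epsilon_j\ne0$ and $\eta_j/\epsilon_j\to m_j$ for all $j$.
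\item Let $\epsilon\mapsto z(\epsilon)\in\mathcal U$ be a holomorphic map near $0\in\C^r$ with $\epsilon_j(z(\epsilon))=\epsilon_j$. Suppose that $\tau_b(z(\epsilon))\equiv1$ for all frozen $b$, and that $\tau_{B_j}(z(0))=1$ for all $j$. Then at $z=z(0)$,
\[
P(z,\tau^{-1};m)=\tr(d_1\cdots d_r)\,\det\big(m_j\delta_{jn}+T_{jn}\big),\qquad T_{jn}=\frac{\partial\log\tau_{B_j}(z(\epsilon))}{\partial\epsilon_n}\bigg|_{\epsilon=0}.
\]
\end{enumerate}
\end{thm}
\begin{proof}
Let $A\subset\{1,\dots,r\}$. On $\bigcap_{j\notin A}H_j$ put
\[
D_A=\prod_{j\notin A}d_j,\qquad F_A=\tr\big(E\,D_A\,\alpha(E^{-1})\big).
\]
The order of the factors of $D_A$ is irrelevant by \eqref{eq:res}, and $F_{\{1,\dots,r\}}=F$. The function $\widetilde F_A=F_A\prod_{j\in A}\epsilon_j$ is holomorphic. By \eqref{eq:res},
\begin{equation}\label{eq:FA}
\widetilde F_A\big|_{\epsilon_j=0}=\eta_j\,\widetilde F_{A\setminus j}\qquad(j\in A).
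\end{equation}
Near a point of $Z$, complete the $\epsilon_j$ and $\eta_j$ to a system of coordinates. By \eqref{eq:FA}, for each $j\in A$, every Taylor monomial of $\widetilde F_A$ is divisible by $\epsilon_j$ or by $\eta_j$. Therefore
\[
F_A=\sum_{A'\subset A}f_{A,A'}\prod_{j\in A'}\frac{\eta_j}{\epsilon_j}
\]
with holomorphic $f_{A,A'}$. On $Z$, the function $f_{A,A'}$ is the Taylor coefficient of $\widetilde F_A$ at the monomial $\prod_{j\in A'}\eta_j\prod_{j\in A\setminus A'}\epsilon_j$. So the limits of $F_A$ described in (a) are the values of the polynomial $P_A(m)=\sum_{A'}f_{A,A'}\prod_{j\in A'}m_j$. This proves (a). Comparing Taylor coefficients in \eqref{eq:FA} gives
\begin{equation}\label{eq:der}
\partial P_A/\partial m_j=P_{A\setminus j}.
\end{equation}

For (b), we show by induction on $A$ that $P_A$ equals $\tr(d_1\cdots d_r)$ times the principal minor of $(m_j\delta_{jn}+T_{jn})$ on $A$. Take $z=z(\epsilon)$ with $\epsilon_j=u\neq0$ for $j\in A$ and $\epsilon_j=0$ otherwise. We may set $\alpha=\tau^{-1}$, because $\tau$ equals $1$ at the frozen indices. Terms of $E$ that meet a block $B_j$ with $j\notin A$ do not contribute to $F_A$, and deleting them is an algebra homomorphism. Hence \eqref{eq:cyc} gives
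\[
F_A=\tr\big(E\,D_A\,\tau^{-1}(E^{-1})\big)=\tr(E^{-1}E\,D_A)=\tr D_A.
\]
For $A=\emptyset$ this starts the induction. For $A\ne\emptyset$ we have $\tr D_A=0$, since $D_A$ omits a block. Letting $u\to0$, we see that $P_A$ vanishes at $m_j=-\sum_{n\in A}T_{jn}$. The minor vanishes at the same point, because each of its rows has sum zero there. By \eqref{eq:der} and the induction hypothesis, the two polynomials have the same partial derivatives. So they are equal.
\end{proof}

By \eqref{eq:tel} and (H2), part (a) shows that for $z\in\bigcap_jH_j$,
\begin{equation}\label{eq:OP}
\tr\Omega=P(z,t;m),\qquad m_j=\partial t_{B_j}/\partial\epsilon_j.
\end{equation}

\begin{cor}\label{cor:det}
Suppose there are no frozen indices, and let $z\in\bigcap_jH_j$ satisfy $t_b\tau_b=1$ for all $b$. Then
\[
\tr\Omega=\tr(d_1\cdots d_r)\det\big(\partial\log(t\tau)_{B_j}/\partial\epsilon_n\big),
\]
where the derivatives are taken along any slice through $z$ with coordinates $\epsilon_1,\dots,\epsilon_r$.
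\end{cor}

\section{Proofs for Theorem \ref{thm:1} and Theorem \ref{thm:2}}\label{sec:proof}
We first list four commuting families. Two of them evaluate the XXX building block in Section \ref{sec:xxx}. The other two reduce the main theorems to that block.

\subsection{The four families}\label{sec:four}
Fix an admissible point $z$. For the norm we use a second set of roots $z'=(y',w')$. Its algebra $\bar\A$ is defined by \eqref{eq:zeta} with $i$ replaced by $-i$. The ordinary tensor product $\A\otimes\bar\A$ is again an algebra as in Definition \ref{dfn:algebra}. On the second factor, $\tau$ is given by the reciprocals of the functions on the first. We write $\bar F(y)=\overline{F(\bar y)}$.

\begin{enumerate}[(I)]
\item The roots $y$ are active and the roots $w$ are frozen. The parameter is a site $x$. We take $\omega_x$ from Proposition \ref{prop:refl} and $t_x=b_x$. The blocks are the pairs of roots $y$ that are opposite at $z$, and $\epsilon$ is their sum.

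\item There are only the roots $w$, all active. The parameter is $v\in\C$. With $P_v^\pm(w)=(w\pm i/2)^2-v^2$, we take
\[
\omega_v=1+[1/P_v^+]_{0,1},\qquad t_v=P_v^-/P_v^+.
\]
The blocks are the pairs of roots that are opposite at $z$, and the root $0$ if it is present. Again $\epsilon$ is the sum over the block.

\item In $\A\otimes\bar\A$, near $z'=z$, the roots $y,y'$ are active and the roots $w,w'$ are frozen. For a site $x$ we take
\[
\omega_x=1+[f]_{1,0}\otimes[\bar f]_{1,0}+[f]_{1,1}\otimes[\bar f]_{1,1}+[h]_{2,1}\otimes[\bar h]_{2,1}.
\]
The entries of $t_x$ are $a_x(y)$ and $\bar a_x(y')=1/a_x(y')$. The blocks are $\{y_j,y_j'\}$, with $\epsilon_j=y_j-y_j'$.

\item There are only the roots $w,w'$, all active, near $w'=w$. For $v\in\C$ we take
\[
\omega_v=1+\Big[\frac1{w-v+i/2}\Big]_{0,1}\otimes\Big[\frac1{w'-v-i/2}\Big]_{0,1}.
\]
The entries of $t_v$ are $\beta_v(w)=\frac{w-v-i/2}{w-v+i/2}$ and $1/\beta_v(w')$. The blocks are $\{w_l,w_l'\}$, with $\epsilon_l=w_l-w_l'$.
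\end{enumerate}

In each case the parameter runs over the values that occur in our problem, namely the sites of the chain or the $v_j$, together with a short arc of generic values.

\begin{lem}
On a small polydisc, each of (I)--(IV) is a commuting family.
\end{lem}
\begin{proof}
Admissibility gives the required holomorphy and nonvanishing. Condition (H2) is immediate from the formulas.

For (H3), note that each active entry of $t_\xi$ is a nonconstant function of its own variable. So $t_{\xi,I}\not\equiv1$. Now suppose that at some point $t_{\xi,I}=1$ for all $\xi$ on the arc. In cases (II) and (IV) this says that $R(v+i/2)=R(v-i/2)$, where
\[
R(v)=\prod_{w\in I}\frac{w-v}{w+v},\qquad\text{respectively}\qquad R(v)=\frac{\prod_{w\in I}(w-v)}{\prod_{w'\in I}(w'-v)}.
\]
A periodic rational function is constant. In cases (I) and (III) we obtain $R(x^+)=R(x^-)$, where
\[
R(u)=\prod_{y\in I}\frac{y+u}{y-u},\qquad\text{respectively}\qquad R(u)=\prod_{y\in I}\frac{(y-u)^2}u\prod_{y'\in I}\frac u{(y'-u)^2}.
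\]
The complex curve $v(x^+)-v(x^-)=i$ is irreducible, being the fiber product of two double covers of the line with disjoint branch loci. So the equation holds on the whole curve. The curve is stable under $x^+\mapsto1/x^+$, so $R$ is a rational function of $v(u)$. This function has period $i$, and $R$ is again constant.

Thus in (I) and (II) the roots in $I$ are stable under negation. In (III) and (IV) the primed roots in $I$ agree with the unprimed ones. On a small polydisc these conditions define a hypersurface only when $I$ is a block. This proves (H3).

Condition (H1) for (I) is Proposition \ref{prop:refl}. For (II), the terms of degree one agree because $1/P_v^+=(1-t_v)/(2iw)$. The terms of degree two differ by a multiple of the symmetrization of
\[
\zeta(w_1,w_2)\big((w_2-\tfrac i2)^2-(w_1+\tfrac i2)^2\big)=-(w_1+w_2)\frac{(w_1-w_2)^2+1}{w_1-w_2},
\]
which is zero.

For (III), expand the scalar product in the orthonormal Fock basis. The sign that arises when the $\theta_I$ pass the fermions is the same in both vectors, so it cancels. Hence the element \eqref{eq:Omega}, formed with the sites of a chain, satisfies
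\begin{equation}\label{eq:scal}
\tr\Omega=\ip{z'}z.
\end{equation}
Its other coefficients are the scalar products for subsets of the roots. Now (H1) follows from Lemma \ref{lem:cov}, the unitarity of $\check R$, and continuity.

For (IV), we compute the residues of (III). There $E$ has equally many roots $y$ and $y'$ in each term, and $\partial_y\log a_x=-(i/g)f\bar f$. So \eqref{eq:d} gives
\begin{equation}\label{eq:dIII}
d_j=ig\,\gamma_j,\qquad\gamma_j=\theta_{\{y_j\}}\otimes\theta_{\{y_j'\}}+\sum_{w,w'}\theta_{\{y_j,w\}}\otimes\theta_{\{y_j',w'\}}.
\end{equation}
Take $N=2$ and $y'=y$, with generic $y,w,w'$. The coefficients of $\gamma_1\gamma_2$ are those of $\omega_{v_1}t_{v_1}(\omega_{v_2})$, multiplied by $\prod_j(w-v_j+i/2)$ for each $w$ that occurs and by $\prod_j(w'-v_j-i/2)$ for each $w'$. The same holds with $1$ and $2$ exchanged. Since $\gamma_1\gamma_2=\gamma_2\gamma_1$ by \eqref{eq:res}, we obtain (H1) as an identity of rational functions.
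\end{proof}

In family (I), every term of $E$ has an even number of roots $y$. For the block $(y_j^+,-y_j^+)$, formulas \eqref{eq:d} and \eqref{eq:kappa} give
\begin{equation}\label{eq:dI}
d_j=-2ig^2\Big(y_j^+-\frac{s^2}{y_j^+}\Big)\delta_j,\qquad\delta_j=\sum_w\theta_{\{y_j^+,-y_j^+,w\}}.
\end{equation}

\subsection{The XXX building block}\label{sec:xxx}
Part (a) of the next lemma is Korepin's norm formula \cite{Kor}. Part (b) is the overlap of an XXX Bethe vector with a product of singlets; compare \cite{BDWC,GP}. We derive both in order to fix the constants and to include a root at zero. For paired $z$ put
\[
\mathcal P=\prod_{j=1}^N\prod_{l=1}^M\Big(w_l-v_j+\frac i2\Big),\qquad\mathcal Z=\prod_{j<n}\ \prod_{w\in B_j,\,w'\in B_n}\zeta(w,w'),
\]
where the $B_j$ are the blocks of family (II).

\begin{lem}\label{lem:xxx}
Let $z$ be admissible and satisfy the equations \eqref{eq:BAw}.
\begin{enumerate}[(a)]
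\item At $z'=z$,
\[
\tr(\gamma_1\cdots\gamma_N)=\prod_{j,l}\Big((w_l-v_j)^2+\frac14\Big)\prod_{l<l'}\Big(1+\frac1{(w_l-w_{l'})^2}\Big)\det G_w.
\]
\item Let $N=2M$, and let the roots $y$ be stable under negation. Then $\tr(\delta_1\cdots\delta_M)=0$ unless $z$ is paired. If $z$ is paired, then
\[
\tr(\delta_1\cdots\delta_M)=\frac{(-1)^{M-M'}\,\mathcal P\mathcal Z}{2^M\prod_{l=1}^{M'}(w_l^+)^2}\,\det G_w^+.
\]
\end{enumerate}
\end{lem}
\begin{proof}
(a) Form $\Omega$ in family (IV) with parameters $v_1,\dots,v_N$. Expanding both products shows that
\[
\tr(\gamma_1\cdots\gamma_N)=\prod_{j,l}\Big((w_l-v_j)^2+\frac14\Big)\tr\Omega.
\]
The equations $t_b\tau_b=1$ are \eqref{eq:BAw}, so Corollary \ref{cor:det} applies. Since $\partial_w\log\beta_v=i/((w-v)^2+\frac14)$, we have $d_l=-i\,\theta_{\{w_l\}}\otimes\theta_{\{w_l'\}}$. Hence
\[
\tr(d_1\cdots d_M)=(-i)^M\prod_{l<l'}\big(1+(w_l-w_{l'})^{-2}\big).
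\]
On the slice where $w'$ is fixed, the determinant is $i^M\det G_w$.

(b) Form $\Omega$ in family (II) with parameters $v(y_1^+),\dots,v(y_M^+)$. Each of its $M$ factors must contribute exactly one root to the trace, so $\tr(\delta_1\cdots\delta_M)=\mathcal P\tr\Omega$. Corollary \ref{cor:det} applies again. If $z$ is not paired, the blocks do not cover all the roots, and $\tr(d_1\cdots d_r)=0$.

Suppose $z$ is paired. By \eqref{eq:rec}, the coefficient of $\theta_{\{w\}}$ in $E$ is $1/(2iw)$. So the root $0$ has $d=\frac i2\theta_{\{0\}}$. For a block $\{w,-w\}$ write $t=t_v(w)=1/t_v(-w)$. The numerator and the denominator of \eqref{eq:d} are
\[
\frac{t-1}{8w^3}\Big(2w+i-\frac{2w-i}t\Big)\theta_{\{w,-w\}}\qquad\text{and}\qquad-\frac1{P_v^+(w)}\Big(2w+i-\frac{2w-i}t\Big).
\]
Since $(t-1)P_v^+=-2iw$, we get $d=\frac i{4w^2}\theta_{\{w,-w\}}$.

There are $r=M-M'$ blocks. The $\epsilon_j$ are coordinates on the $+1$ eigenspace of the exchange of opposite roots. Taking the slice in this direction, we find that the determinant is $i^r\det G_w^+$. Multiplying these factors gives the formula.
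\end{proof}

\subsection{Degenerate solutions}
Freezing the roots $w$ requires $\det G_w\ne0$. The next lemma lets us remove this condition. It uses the second solution of Baxter's equation, as in \cite{PS}.

\begin{lem}\label{lem:dense}
Let $N=2M$. Every admissible solution of \eqref{eq:BAw} is a limit of admissible solutions of \eqref{eq:BAw} with $\det G_w\neq0$. If it is paired, the approximating solutions can be chosen paired.
\end{lem}
\begin{proof}
Let $\mathcal C$ be the affine space of pairs $(Q,\tilde Q)$ of monic polynomials of degrees $M$ and $M+1$. Let $\mathcal C_0\subset\mathcal C$ be the affine subspace where each polynomial has the parity of its degree. The polynomial
\[
W(u)=-i\big(\tilde Q(u+\tfrac i2)Q(u-\tfrac i2)-\tilde Q(u-\tfrac i2)Q(u+\tfrac i2)\big)
\]
is monic of degree $2M$, and it is even on $\mathcal C_0$. Let $v_j$ be the roots of $W$ and $w_l$ those of $Q$. Suppose they satisfy the admissibility conditions on $w_l-w_{l'}$ and $w_l-v_j$. Evaluating $W$ at $w_l\pm i/2$ then shows that \eqref{eq:BAw} holds.

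Conversely, take such a solution of \eqref{eq:BAw}, and put $W=\prod_j(u-v_j)$ and $Q=\prod_l(u-w_l)$. The function $W(u)/\big(Q(u+\frac i2)Q(u-\frac i2)\big)$ tends to $1$ at infinity, and by \eqref{eq:BAw} it has opposite residues at $w_l\pm i/2$. It therefore equals $-i\big(\rho(u+\frac i2)-\rho(u-\frac i2)\big)$ for a unique function of the form $\rho(u)=u+\sum_lc_l/(u-w_l)$. The pair $(Q,\rho Q)\in\mathcal C$ gives back our solution. If the solution is paired, then $\rho$ is odd by uniqueness, and the pair lies in $\mathcal C_0$.

Now $\det G_w$ is a rational function on $\mathcal C$, and $y\mapsto v(y)$ is an open map. So it suffices to find one point of $\mathcal C_0$ where $\det G_w$ is defined and nonzero. Put $u_l=R\,(l-\frac{M+1}2)$, let the $v_j$ be the numbers $u_l$, each taken twice, and write $w_l=u_l+\sigma_l$. As $R\to\infty$, the equations \eqref{eq:BAw} become $\big(\frac{\sigma_l-i/2}{\sigma_l+i/2}\big)^2=1$. These have the nondegenerate solution $\sigma=0$. For large $R$ the implicit function theorem gives a unique small solution, which is nondegenerate. By uniqueness it is stable under negation.
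\end{proof}

\subsection{Proof for Theorem \ref{thm:2}}\label{sec:pf2}
We use family (III). Every term of $E$ has an even number of active indices, so $P(z,\alpha;m)$ does not change when all active $\alpha_b$ change sign. Since $N$ is even, \eqref{eq:tau} gives $t_b=-\tau_b^{-1}$ at the active indices. By \eqref{eq:scal} and \eqref{eq:OP},
\begin{equation}\label{eq:nP}
\ip zz=P(z,\tau^{-1};m),\qquad m_j=(\log a)'(y_j).
\end{equation}
Here and below the second set of roots is set equal to the first.

Let $G(m)$ be the matrix obtained from $G$ by replacing each term $(\log a)'(y_j)$ on the diagonal by a variable $m_j$. Let $C(z)$ be the factor in front of $\det G$ in \eqref{eq:norm}. We claim that
\begin{equation}\label{eq:claim}
P(\tilde z,\tau^{-1};m)=C(\tilde z)\det G(m)
\end{equation}
at every solution $\tilde z$ of \eqref{eq:BAw} near $z$. We do not assume that $\tilde z$ satisfies \eqref{eq:BAy}. The condition $\tau_{B_j}=1$ holds at $\tilde z$ because the two sets of roots agree.

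Suppose first that $\det G_w\ne0$ at $\tilde z$. Keep $y',w'$ fixed, vary $y$, and solve \eqref{eq:BAw} for $w=w(y)$. This is a slice as in Theorem \ref{thm:det}(b). By the chain rule, $(m_j\delta_{jn}+T_{jn})$ is $i$ times the Schur complement of $G_w$ in $G(m)$. With \eqref{eq:dIII} we obtain
\[
P(\tilde z,\tau^{-1};m)=(ig)^N\tr(\gamma_1\cdots\gamma_N)\;i^N\,\frac{\det G(m)}{\det G_w}.
\]
By Lemma \ref{lem:xxx}(a) this is \eqref{eq:claim}. Both sides of \eqref{eq:claim} are continuous in $\tilde z$, so Lemma \ref{lem:dense} proves the claim in general. Taking $\tilde z=z$ and using \eqref{eq:nP} proves the theorem.\qed

\subsection{Proof for Theorem \ref{thm:1}}
By Lemma \ref{lem:raise}, the overlap does not depend on $\lambda$. By Lemma \ref{lem:K}, each pair of sites absorbs either no roots, or two roots $y$ and one root $w$. So the overlap vanishes unless $N=2M\le2\ell$. In that case
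\[
\ip Bz=k^{\ell-M}\tr\Omega,
\]
where $\Omega$ is formed in family (I) with parameters $x_1,\dots,x_\ell$, so that $t=a$. The argument for \eqref{eq:nP} gives
\begin{equation}\label{eq:oP}
\ip Bz=k^{\ell-M}P(z,\tau^{-1};m),\qquad m_j=(\log a)'(y_j^+),
\end{equation}
where $(y_j^+,-y_j^+)$ runs over the blocks.

\begin{prop}\label{prop:overlap}
For every admissible paired solution with $N=2M\le2\ell$,
\[
\ip Bz=(-1)^{M-M'}k^{\ell-M}\prod_{j=1}^Mg^2\Big(y_j^+-\frac{s^2}{y_j^+}\Big)\;\frac{\mathcal P\mathcal Z}{\prod_{l=1}^{M'}(w_l^+)^2}\;\det G^+.
\]
\end{prop}
\begin{proof}
The function $(\log a)'$ is even. Let $G(m)$ be obtained from $G$ by replacing its values at $\pm y_j^+$ by a variable $m_j$. Let $\tilde z$ be a paired solution of \eqref{eq:BAw} near $z$. Then $\tau_{B_j}=1$ at $\tilde z$, because the roots $w$ are stable under negation.

Suppose that $\det G_w\ne0$ at $\tilde z$. Move both roots of the block $B_j$ by $\epsilon_j/2$, and solve \eqref{eq:BAw} for $w$. On this slice, $(m_j\delta_{jn}+T_{jn})$ is $i$ times the Schur complement of $G_w^+$ in $G^+(m)$. Theorem \ref{thm:det}(b) and \eqref{eq:dI} give, with all roots taken at $\tilde z$,
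\[
P(\tilde z,\tau^{-1};m)=\prod_{j=1}^M2g^2\Big(y_j^+-\frac{s^2}{y_j^+}\Big)\,\tr(\delta_1\cdots\delta_M)\,\frac{\det G^+(m)}{\det G_w^+}.
\]
After inserting Lemma \ref{lem:xxx}(b), the factor $\det G_w^+$ cancels, and both sides are continuous in $\tilde z$. By Lemma \ref{lem:dense} the resulting identity holds at $\tilde z=z$. Now apply \eqref{eq:oP}.
\end{proof}

\begin{ex}
Let $M=1$, so that $z=(y,-y;0)$. Put $c=1/(v(y)^2+\frac14)$. Then $\mathcal P=-1/c$, $\mathcal Z=1$ and $\det G^+=-2ic\,(\log a)'(y)$. The proposition gives
\[
\ip Bz=-2ig^2k^{\ell-1}(y-s^2/y)(\log a)'(y).
\]
This agrees with the direct telescoping sum of \eqref{eq:kappa} over the pairs of sites, in the limit $y_2\to-y_1$.
\end{ex}

We can now finish the proof. Since the roots are stable under negation,
\[
\mathcal P^2=\prod_{j,l}\Big((w_l-v_j)^2+\frac14\Big),\qquad
\mathcal Z^2\prod_{l=1}^{M'}\Big(1+\frac1{4(w_l^+)^2}\Big)=\prod_{l<l'}\Big(1+\frac1{(w_l-w_{l'})^2}\Big).
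\]
Square the formula of Proposition \ref{prop:overlap}, divide by \eqref{eq:norm}, and use $\det G=\det G^+\det G^-$. This gives \eqref{eq:main} and proves (a).

For the rest of (b), let $N=2M\le2\ell$, let $\det G_w\ne0$, and suppose $z$ is not paired. The Bethe equations give $\tau_{B_j}=1$ at $z$, and the slice used above exists. By \eqref{eq:oP} and Theorem \ref{thm:det}(b), the overlap is a multiple of $\tr(d_1\cdots d_r)$. If the roots $y$ are not stable under negation, the blocks omit one of them, and this trace is zero. Otherwise it is zero by \eqref{eq:dI} and Lemma \ref{lem:xxx}(b).\qed

\appendix
\section{Computations on One and Two Sites}\label{sec:app}
We write $p=x^+$ and $q=x^-$. We use the relations
\[
U^2=p/q,\qquad g(p-q)=i\mu^2,\qquad g(p-q)\Big(1-\frac1{pq}\Big)=i.
\]

\subsection{Lemma \ref{lem:raise} for one site}\label{sec:app1}
Put $\rho(y)=(y-q)/(y-p)$, and write $(F\wedge F')(y_1,y_2)=F(y_1)F'(y_2)-F(y_2)F'(y_1)$. Thus $h=\chi f\wedge f$. Let $\equiv$ denote equality modulo multiples of $f$ whose coefficients do not depend on $y$. Direct substitution gives
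\begin{align*}
-ig(1-\rho)&=-\mu f,&-ig\big(\zeta(y,w)-\rho\,\zeta(w,y)\big)&\equiv\frac\mu p\,\chi f,\\
-\frac{ig}y\Big(1-\frac pq\rho\Big)&=-\frac\mu qf,&-\frac{ig}y\Big(\zeta(y,w)-\frac pq\rho\,\zeta(w,y)\Big)&\equiv\mu\,\chi f.
\end{align*}
Call the left hand sides of the first row $\phi_0$ and $\phi_1$. The components of $e_Q\Phi-U^{-1}\Phi\,a(e_Q)$ along $\ket0,\ket\up,\ket\dn,\ket2$ are
\[
[\phi_0]_{1,0}=-\mu[f]_{1,0},\quad[\phi_0\wedge f]_{2,0}=0,\quad[\phi_1\wedge f]_{2,1}=\frac\mu p[h]_{2,1},\quad[\phi_1\wedge\chi f\wedge f]_{3,1}=0.
\]
These are the components of $\sQ_\up^\dagger\Phi$. The sign in the first one comes from moving $\sQ_\up^\dagger$ past $[f]_{1,0}$. In the same way the second row gives the components $-(\mu/q)[f]_{1,0}$, $0$, $\mu[h]_{2,1}$, $0$ of $\sS_\up^\dagger\Phi$.

The component of $e_L\Phi-\Phi e_L$ along $\ket0$ is zero. Its component along $\ket\up$ is $[f]_{1,1}$, because $\zeta(w,y)-\zeta(y,w)=i$. The components along $\ket\dn$ and $\ket2$ are multiples of
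\[
\sum_{l=1}^2(\pi_+-\pi_-)(w_l)-i\,\frac{(\pi_++\pi_-)(w_1)-(\pi_++\pi_-)(w_2)}{w_1-w_2},\qquad\pi_\pm(w)=\prod_j\Big(w-v_j\pm\frac i2\Big),
\]
with one and two factors in $\pi_\pm$ respectively. With one factor both terms equal $2i$. With two factors both equal $2i(w_1+w_2-v_1-v_2)$. So these components vanish, and we obtain $\sL^+\Phi$.

\subsection{Proof for Lemma \ref{lem:K}}\label{sec:app2}
The second site has parameters $(-q,-p,U^{-1})$ and the same $\mu$. By spin and fermion number, $K_x\sQ_\up$ and $K_x\sS_\up$ can be nonzero only on $\ket{\dn0}$ and $\ket{0\dn}$. We find
\begin{align*}
\mu^{-1}K_x\sQ_\up\ket{\dn0}&=\frac{A_+}q+UA_0=1+\frac sq,&
\mu^{-1}K_x\sS_\up\ket{\dn0}&=A_+-\frac{UA_0}p=s\Big(1+\frac sq\Big),\\
\mu^{-1}K_x\sQ_\up\ket{0\dn}&=A_0-\frac{UA_-}p=\frac1U\Big(1-\frac sq\Big),&
\mu^{-1}K_x\sS_\up\ket{0\dn}&=\frac{A_0}p+\frac{A_-}U=\frac sU\Big(1-\frac sq\Big).
\end{align*}
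The left column also gives the values of $\mu^{-1}\bra{00}\sY$ on these two vectors. The only other vectors on which $K_x\sY$ could be nonzero are $\ket{2\dn}$ and $\ket{\dn2}$, and
\begin{align*}
\mu^{-1}K_x\sY\ket{2\dn}&=\frac1U\Big(1-\frac sq\Big)A_+-\Big(s+\frac1p\Big)A_0=0,\\
\mu^{-1}K_x\sY\ket{\dn2}&=\Big(1+\frac sq\Big)A_--U\Big(s-\frac1p\Big)A_0=0.
\end{align*}
This proves \eqref{eq:inv}.

Apart from the constant term, only the terms of $\Phi_{x,x^*}$ with roots $(y_1,y_2;w)$ pair nontrivially with $K_x$. Put
\[
\mathcal N=\frac{g\mu^2(y_1-y_2)(y_1y_2-pq)}{y_1y_2\prod_{j=1}^2(y_j-p)(y_j+q)}.
\]
The covectors $\bra{20}$, $\bra{02}$ and $\bra{\up\dn}-\bra{\dn\up}$ give respectively
\[
\frac{\mathcal N}q(y_1+q)(y_2+q),\qquad-\frac{\mathcal N}q(y_1-q)(y_2-q),\qquad2U\mathcal N\Big(y_1y_2-\frac qp\Big).
\]
For the third one, start from $F_1(y_1)F_2(y_2)(v_1-v_2+i)-(y_1\leftrightarrow y_2)$, with $F_j$ as in the proof of Proposition \ref{prop:refl}, and use
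\[
g(y_1y_2-q^2)(y_1y_2-1)-iq\,y_1y_2=g(y_1y_2-pq)(y_1y_2-q/p).
\]
Adding the three expressions with coefficients $A_+,A_-,A_0$ gives $2\mathcal N(y_1+s)(y_2+s)$. Finally,
\[
b_x(y_1)b_x(y_2)-1=\frac{2(p-q)(y_1+y_2)(y_1y_2-pq)}{\prod_{j=1}^2(y_j-p)(y_j+q)},
\]
which turns this sum into \eqref{eq:kappa}.

\end{document}
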